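# Extinction, persistence and stability in an epidemic model with memory of the last infection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guérin and Zotsa-Ngoufack introduced an epidemic model in which the infectivity and susceptibility following an infection depend on the previous infection. They proved that an endemic equilibrium exists when an explicit number $\mathcal R$ exceeds $1$, and left its stability open. We prove extinction for $\mathcal R\le1$ and find a second threshold that governs uniform persistence. We answer the local stability question by a scalar characteristic equation. We also determine the global dynamics in two regimes: for general waning profiles with $\mathcal R$ close to $1$, and for SIS profiles with any $\mathcal R>1$. Without memory, the endemic equilibrium is always stable near the threshold. With memory, the disease can die out from states arbitrarily close to it.

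## 1. Model and results

### 1.1 The model

Let $P$ be a Markov kernel on a standard Borel space $\Theta$ of traits. An individual has an infection age $a\ge0$, a trait $\theta$, an infectivity $\lambda(a,\theta)$ and a susceptibility $\gamma(a,\theta)$. The age grows at unit speed. At rate $F(t)\gamma(a,\theta)$ the state jumps to $(0,\theta')$, with $\theta'\sim P(\theta,\cdot)$. The force of infection is
$$F(t)=\mu_t(\lambda),$$
where $\mu_t$ is the law of the state at time $t$. We call $(\mu_t)$ a *solution*. For $P(\theta,d\theta')=K(\theta,\theta')\nu(d\theta')$ this is the large-population limit of [GZ]. There is *no memory* if $P(\theta,\cdot)$ does not depend on $\theta$.

We write $\|\mu\|$ for the total variation norm and $\|\mu\|_W=|\mu|(W)$. Kernels act on measures from the right, and a function also denotes multiplication by that function. Put
$$\Lambda(a,\theta)=\int_a^\infty\lambda(r,\theta)\,dr,\qquad R=\Lambda(0,\cdot),\qquad \Gamma(a,\theta)=\int_0^a\gamma(r,\theta)\,dr .$$
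Throughout, $\mu_0(\Lambda)<\infty$ and the following hold.

**(S1)** There are $n_0$ and $c_0>0$ with $\|P^{n_0}(\theta,\cdot)\wedge P^{n_0}(\theta',\cdot)\|\ge c_0$ for all $\theta,\theta'$. Hence $P$ has a unique invariant law $\pi$.

**(S2)** The functions $0\le\lambda\le\lambda_*$ and $0\le\gamma\le1$ are measurable. There is a measurable $T(\theta)<\infty$ with $\lambda=0$ for $a\ge T$ and $\gamma=0$ for $a<T$. Also $\sup PR<\infty$ and $\pi(R)>0$.

Each theorem uses some of the following hypotheses.

**(W)** $\Gamma(a,\theta)/a\to\gamma_*(\theta)\ge\sigma>0$ as $a\to\infty$, and $\gamma\le\gamma_*$. The last inequality is automatic if $\gamma$ is nondecreasing in $a$. We then set
$$\iota=1-\frac{\gamma}{\gamma_*},\qquad D=\int_0^\infty\iota\,da,\qquad \rho=\gamma_*PR,\qquad Q=\gamma_*(P-1),\qquad \mathcal R=\frac{\pi(R)}{\pi(1/\gamma_*)} .$$

**(M)** (W) holds, $\iota(a,\theta)\to0$ as $a\to\infty$, and $P[(\Lambda+\iota)(a,\cdot)]\le m(a)$ for some $m\in L^1(\mathbb R_+)$. Without memory, this bound says that the generation time and the duration of immunity $D$ have finite means.

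**(E)** $\gamma(a,\theta)\ge\sigma>0$ for $a\ge T_1(\theta)$, where $\sup Pe^{\eta_0T_1}<\infty$ for some $\eta_0>0$. We then set $W=e^{\eta_0(T_1-a)_+}$.

Let $p_t$ be the trait marginal of $\mu_t$, and let
$$I(t)=\mu_t(a<T),\qquad V(t)=\mu_t(\Lambda),\qquad \tau(t)=\int_0^tF .$$
A solution *dies out* if $\tau(\infty)<\infty$, and *survives* otherwise. It is *seeded* if $V(0)>0$ and $\int\gamma(a+t,\theta)\,d\mu_0>0$ for all $t\ge0$. For nondecreasing $\gamma$ this only asks for some infectious and some susceptible individuals. An *endemic equilibrium* $\mu_*$ is a constant solution with force $F_*>0$.

### 1.2 Previous results

**With memory.** Theorem 3.6 of [GZ] gives an endemic equilibrium when $\mathcal R>1$. Under a monotonicity condition it gives uniqueness, and nonexistence when $\mathcal R<1$. It concerns stationary solutions only, and local stability with memory is stated there as an open question.

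**Without memory.**

- Theorem 3.8 of [GZ] gives local stability if a characteristic equation has no root with nonnegative real part. It requires (E) with constant $T_1$ and an absolutely continuous trait law. Proposition 5.9 of [GZ] checks the condition for an SIS model with truncated exponential durations, under a restriction on the parameters.
- Forien, Pang, Pardoux and Zotsa-Ngoufack [FPPZ] prove extinction below the threshold and, under additional assumptions, non-extinction above it. They conjecture that, under appropriate assumptions, solutions converge to the endemic equilibrium above the threshold. Threshold results with vaccination are in [FCG, Z].
- Convergence cannot hold for all parameters, since periodic solutions occur [HSD, SCC]. It is classical for the scalar SIS equation with constant infectivity and susceptibility; see [CY, GH].

The hypotheses of [GZ] imply (S1). Indeed, there $K>0$, and all the $P(\theta,\cdot)$ are dominated by one finite measure $\bar\nu$. The overlap $o(\theta,\theta')=\|P(\theta,\cdot)\wedge P(\theta',\cdot)\|$ is positive, so $(\bar\nu\otimes\bar\nu)(o<c)\le\frac12$ for some $c>0$. Thus (S1) holds with $n_0=2$ and $c_0=c/2$. If $\gamma\le\gamma_*$, their Assumption 2 also gives (W), off a null set of traits.

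### 1.3 New results

**Theorem 1 (extinction and persistence).** *Assume (W).*

*(a) If $\mathcal R\le1$, then $I(t)\to0$ for every solution. If $\mathcal R<1$, every solution dies out.*

*(b) If (M) holds and $\mathcal R>1$, an endemic equilibrium exists, and every surviving solution has $\limsup F\ge(1-1/\mathcal R)/\|m\|_1$.*

*(c) If (M) holds and $\inf\rho>1$, there is $c>0$ such that $\liminf I(t)\ge c$ for every seeded solution.*

*(d) Whatever the value of $\mathcal R$, a solution dies out if $p_0(\rho)<1$ and $V(0)<(1-p_0(\rho))^2/(2\sup\rho)$.*

By (d), the conclusion of (c) fails whenever $\inf\rho<1$. So the threshold for uniform persistence is $\inf\rho$, which can be smaller than $\mathcal R$.

For the next result, let $H(x)=x\,\pi\big(\int_0^\infty e^{-x\Gamma}da\big)$. Given an endemic equilibrium, put $\ell_*=e^{-F_*\Gamma}$. For $\operatorname{Re}\alpha>0$ define the functions of $\theta$
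$$\hat\lambda_\alpha=\int_0^\infty e^{-\alpha a}\lambda\,da,\qquad B_\alpha=F_*\int_0^\infty e^{-\alpha a}\gamma\ell_*\,da,\qquad Y_\alpha=\int_0^\infty\!\!\int_0^\infty e^{-\alpha r}\gamma(a)\ell_*(a+r)\,dr\,da,$$
and the scalar function
$$\chi(\alpha)=1-\frac{\alpha F_*}{\pi(R)}\,\pi\big(Y_\alpha\,P(1-B_\alpha P)^{-1}\hat\lambda_\alpha\big).$$

**Theorem 2 (local stability with memory).** *Assume (E). Then $\chi$ extends holomorphically to a half-plane $\operatorname{Re}\alpha>-\kappa$ with $\kappa>0$.*

*(a) If $\chi$ has no zero with $\operatorname{Re}\alpha\ge0$, there are $C,c>0$ such that $\|\mu_t-\mu_*\|_W\le Ce^{-ct}\|\mu_0-\mu_*\|_W$ whenever $\|\mu_0-\mu_*\|_W\le c$.*

*(b) If $\chi$ has a zero with $\operatorname{Re}\alpha>0$, then $\mu_*$ is unstable: for some $c>0$, there are initial laws arbitrarily close to $\mu_*$ with $\sup_t|F(t)-F_*|\ge c$.*

*(c) $\chi(0)=F_*H'(F_*)/H(F_*)$. If $H'(F_*)<0$, then $\mu_*$ is unstable.*

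This answers the open question of [GZ]. Without memory,
$$P(1-B_\alpha P)^{-1}\hat\lambda_\alpha=\frac{\pi(\hat\lambda_\alpha)}{\alpha\,\pi(\int e^{-\alpha a}\ell_*\,da)},$$
and $\chi=0$ reduces to their equation. So (a) contains their Theorem 3.8. It also allows unbounded infectious periods and arbitrary trait laws.

Now fix $(\lambda^0,\gamma,P)$ satisfying (M) with $\mathcal R=1$, and let $R^0,\rho^0$ be the associated functions. Take $\lambda=(1+\epsilon)\lambda^0$, so that $\mathcal R=1+\epsilon$. Put $G=\pi(\int a\lambda^0\,da)$ and
$$\Delta(z)=z\Big(G+\pi\big(D\,(z-Q)^{-1}\rho^0\big)\Big),\qquad \operatorname{Re}z>0 .$$
This function does not depend on $\epsilon$. We show in Section 5 that it extends holomorphically across the imaginary axis.

**Theorem 3 (global dynamics near the threshold).** *Suppose $\Delta$ has no zero on the imaginary axis. There is $\epsilon_0>0$ such that the following hold for $0<\epsilon<\epsilon_0$, in the norm $\|\cdot\|_{1+\Lambda}$.*

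*(a) The endemic equilibrium $\mu_*$ is unique. Every solution either dies out or converges to $\mu_*$.*

*(b) If $\Delta$ has no zero with $\operatorname{Re}z>0$, then $\mu_*$ is asymptotically stable.*

*(c) If $\Delta$ has such a zero, every neighbourhood of $\mu_*$ contains initial laws from which the disease dies out.*

**Corollary 4.** *Without memory, the hypothesis of Theorem 3 always holds and case (b) applies. If moreover $\gamma_*$ is constant, every seeded solution converges to $\mu_*$ when $1<\mathcal R<1+\epsilon_0$. With memory, case (c) occurs for a model with three traits that satisfies Assumptions 1–3 of [GZ].*

This proves the convergence conjectured in [FPPZ] near the threshold, for constant $\gamma_*$ and arbitrary profiles satisfying (M). Theorem 1(d) shows that extinction must be allowed for when $\gamma_*$ varies.

For SIS profiles no closeness to the threshold is needed.

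**Theorem 5 (SIS with memory).** *Let $\lambda=\beta\mathbf 1_{a<T}$ and $\gamma=\gamma_*\mathbf 1_{a\ge T}$, with $\beta$ constant, $\gamma_*(\theta)\ge\sigma>0$ and $\sup Pe^{\eta_0T}<\infty$. Let $\mathcal R>1$.*

*(a) The endemic equilibrium is unique and locally exponentially stable.*

*(b) If $P(\theta,\cdot)\le C\pi$ for all $\theta$, every solution either dies out or converges to $\mu_*$ in total variation. If also $\inf\rho>1$, every seeded solution converges to $\mu_*$.*

## 2. Preliminaries

Let $s_t$ be the trait marginal of $\gamma\mu_t$. Put
$$J\varphi=\gamma\,\big(P[\varphi(0,\cdot)]-\varphi\big),\qquad \ell_t(a,\theta)=\exp\Big(-\int_0^aF(t-a+r)\gamma(r,\theta)\,dr\Big).$$
Conditioning on the last infection gives
$$\mu_t(\varphi)=\mu_t^0(\varphi)+\int_0^tF(t-a)\,(s_{t-a}P)\big[(\varphi\ell_t)(a,\cdot)\big]\,da. \tag{1}$$
Here $\mu_t^0$ is $\mu_0$ aged by $t$ and weighted by the probability of no reinfection, which lies in $[e^{-\lambda_*t},1]$. This weight and $\ell_t$ both equal $1$ on $\{a<T\}$.

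Let $M^x_t$ be the Markov semigroup of an individual exposed to a constant force $x>0$. Duhamel's formula reads
$$\mu_t=\mu_0M_t^x+\int_0^t(F(r)-x)\,\mu_rJM^x_{t-r}\,dr. \tag{2}$$
In the same way, the laws produced by two prescribed forces $F,\tilde F$ differ by at most $2\int_0^t|F-\tilde F|$. Picard iteration therefore gives existence and uniqueness of solutions.

Under (M) or (E), the law $\mu^x=\frac{x}{H(x)}e^{-x\Gamma}da\,\pi(d\theta)$ is invariant for $M^x_t$, and $\mu^x(\lambda)=x\pi(R)/H(x)$. At an endemic equilibrium, letting $t\to\infty$ in (1) gives $\mu_*=F_*\ell_*\,da\,(s_*P)(d\theta)$, and hence $s_*=s_*P$. So the endemic equilibria are exactly the laws
$$\mu_*=\mu^{F_*}\quad\text{with}\quad H(F_*)=\pi(R),\qquad\text{and then}\quad s_*=\pi/\pi(R).$$

Dynkin's formula gives
$$p'=F\,s(P-1),\qquad V'=F\,\big(s(PR)-1\big). \tag{3}$$
For the second equation, apply it to $\Lambda\wedge n$ and let $n\to\infty$. We also have
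$$F\le\lambda_*I,\qquad I(t)\le I(r)+\tau(t)-\tau(r)\quad(r\le t). \tag{4}$$

We often use $\tau$ as a clock. Functions of $t$ are then evaluated at the first time the value $\tau$ is reached, so that $d\tau=F\,dt$. By (3), $p$ and $V$ are constant wherever $\tau$ is. By (4),
$$\tfrac12I(t)^2\le\int_{\tau(t)-1}^{\tau(t)}I\,d\tau\qquad\text{if }\tau(t)\ge1. \tag{5}$$
The trait measures attached to a solution lie in the separable space $L^1(\pi+\sum_n2^{-n}p_0P^n)$, so their time integrals are Bochner integrals.

### A balance law

Assume (W). Let $w_t$ be the trait marginal of $\iota\mu_t$, and let $U(t)=\|w_t\|$ be the mean immunity. Then
$$I\le U\le1,\qquad s=\gamma_*(p-w),\qquad \frac{dp}{d\tau}=(p-w)Q .$$
The Markov generator $Q$ has invariant law $\bar p=\gamma_*^{-1}\pi/\pi(1/\gamma_*)$, and $\bar p(\rho)=\mathcal R$. Since $Q+1\ge\sigma P$, we have $e^Q\ge e^{-1}\sigma^{n_0}P^{n_0}/n_0!$. By (S1) there is therefore $\kappa_0>0$ with
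$$\|qe^{\tau Q}\|\le Ce^{-\kappa_0\tau}\|q\|\qquad\text{whenever }q(1)=0. \tag{6}$$
So $h=\int_0^\infty e^{\tau Q}(\rho-\mathcal R)\,d\tau$ is bounded, $\bar p(h)=0$, and $Qh=\mathcal R-\rho$. Set $L=V+p(h)$. By (3),
$$\frac{dL}{d\tau}=(p-w)(\rho+Qh)-1=\mathcal R-1-\mathcal R\,U. \tag{7}$$

Now assume (M), and put $m_A=\lambda_*\int_A^\infty m$. By (1) and dominated convergence, for each $A\ge0$ and as $t\to\infty$,
$$\int(\Lambda+\iota)(a+A,\theta)\,d\mu_t\le o(1)+\int_0^tF(t-a)\,m(a+A)\,da\le o(1)+m_A. \tag{8}$$
In particular $V$ is bounded. Using $\Lambda(a)\le\lambda_*A\mathbf 1_{a<T}+\Lambda(a+A)$, and $\iota\le1$ in (1), we also get
$$V\le\lambda_*AI+m_A+o(1),\qquad U(t)\le\int_{t-A}^tF+m_A+o(1). \tag{9}$$

## 3. Proof of Theorem 1

**(a)** For $r\le t$ we have $I(t)\le\mu_r(a+t-r<T)+\int_r^\infty F$. Hence $I\to0$ for a solution that dies out. Suppose the solution survives. Since $L$ is bounded below, (7) excludes $\mathcal R<1$. For $\mathcal R=1$ it gives $\int_0^\infty U\,d\tau<\infty$, and then $I\to0$ by (5).

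**(b)** Since $1=\gamma/\gamma_*+\iota$ and $x\int\gamma e^{-x\Gamma}da=1$,
$$H(x)=\pi(1/\gamma_*)+x\,\pi\Big(\int\iota\,e^{-x\Gamma}da\Big).$$
The last term is continuous in $x$ and lies between $x\pi(T)$ and $x\pi(D)$. So $H$ takes the value $\pi(R)$. For a surviving solution $L$ is bounded, so by (7) the $\tau$-average of $U$ tends to $1-1/\mathcal R$. By (8) with $A=0$, $\limsup U\le\|m\|_1\limsup F$.

**(c)** Put $a_0=1/(2\lambda_*)$. Since $PR\ge\rho>1$, we have $P\Lambda(a,\cdot)\ge\frac12$ for $a\le a_0$. By (1),
$$V(t)\ge\tfrac12\int_{(t-a_0)_+}^tF(r)\,\mu_r(\gamma)\,dr. \tag{10}$$
For a seeded solution, $\mu_r(\gamma)>0$ for all $r$. If $V$ had a first zero, (10) would force $F=0$ a.e. just before it. Then $V$ would be constant there, which is impossible. So $V>0$ at all times.

Choose $A$ with $m_A<\frac12$. By (8), for large $t$,
$$\mu_t(\gamma)\ge e^{-\lambda_*A}\int\gamma(a+A,\theta)\,d\mu_{t-A}\ge c_1:=\tfrac12\sigma e^{-\lambda_*A}.$$
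Let $\Phi(r)=V(t)+\int_r^tF$ for $r\le t$. Since $V'\ge-F$, we have $V(r)\le\Phi(r)$. So (10) gives $\Phi(r-a_0)\le(1+2/c_1)\Phi(r)$ for large $r$. Iterating and using (9), we get for every $n$
$$U(t)\le(1+2/c_1)^n\,V(t)+m_{na_0}+o(1).$$
By (3), $V'\ge F\,\big((1-U)\inf\rho-1\big)$. Fix $n$ large. There are then $v_0,c_2>0$, independent of the solution, such that at large times $V\le v_0$ implies $V'\ge c_2F$.

Consequently $\inf V>0$. As $\int_t^\infty F\ge V(t)$, the solution survives. So $V$ eventually reaches $v_0$ and never falls below it again. The first bound in (9), with $m_A\le v_0/2$, finishes the proof.

**(d)** By (3), $dp(\rho)/d\tau\le\sup\rho$. Hence
$$dV/d\tau\le p(\rho)-1\le p_0(\rho)-1+\tau\sup\rho .$$
If $\tau$ reached $(1-p_0(\rho))/\sup\rho$, then $V$ would be negative. ∎

## 4. Proof of Theorem 2

We first prove ergodicity at constant force, with the weighted-norm argument of Hairer and Mattingly [HM]. We then reduce stability to a scalar Volterra equation, as Cormier [C] does for neuron models.

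**Lemma 6.** *Assume (E) and let $x>0$. There are $C,\kappa>0$ with $\|\mu M^x_t\|_W\le Ce^{-\kappa t}\|\mu\|_W$ whenever $\mu(1)=0$.*

*Proof.* Apply (1), with constant force, to $W\le1+e^{\eta_0(T_1-a)}$. This gives $M^x_tW\le e^{-\eta_0t}W+C_1$.

Choose $A$ with $e^{\eta_0A}\ge8C_1$ and $\sup_\theta P(\theta,\{T_1>A\})\le c_0/(4n_0)$. Let $P_A=P\mathbf 1_{T_1\le A}$. Any two of the measures $P_A^{n_0}(\theta,\cdot)$ overlap by at least $c_0/2$.

Fix $t\ge n_0(A+1)$ with $e^{-\eta_0t}\le\frac12$, and start from a state $X=(a,\theta)$ with $W(X)\le8C_1$. Keep only the paths with exactly $n_0$ jumps, all waiting times in $[A,A+1]$, and all new traits in $\{T_1\le A\}$. This gives
$$M_t^x(X,\cdot)\ge(x\sigma)^{n_0}e^{-xt}\;\upsilon\otimes P_A^{n_0}(\theta,\cdot),$$
where $\upsilon$ is the law of $t$ minus a sum of $n_0$ independent uniform variables on $[A,A+1]$. So the laws started from two such states overlap by at least some $c>0$.

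Put $b=c/(2C_1)$. For any two states $X,X'$, with $\Sigma=W(X)+W(X')$,
$$\|(\delta_X-\delta_{X'})M_t^x\|_{1+bW}\le2-2c\,\mathbf 1_{\Sigma\le8C_1}+b\,(\Sigma/2+2C_1)\le\vartheta\,(2+b\Sigma)$$
for a constant $\vartheta<1$. Integrating against $\mu_+\otimes\mu_-/\mu_+(1)$ gives $\|\mu M^x_t\|_{1+bW}\le\vartheta\|\mu\|_{1+bW}$. Now iterate. ∎

Write $M_t=M_t^{F_*}$. The map $\mu\mapsto\mu J$ is bounded for $\|\cdot\|_W$, and its values have mass zero. So $k(t)=\mu_*JM_t\lambda$ is $O(e^{-\kappa t})$.

**The characteristic function.** We claim that $\chi=1-\hat k$, where $\hat k$ is the Laplace transform of $k$. For $\operatorname{Re}\alpha>0$ let $u=\int_0^\infty e^{-\alpha t}M_t\lambda\,dt$ and $u_0=u(0,\cdot)$. Conditioning on the first jump gives $u_0=\hat\lambda_\alpha+B_\alpha Pu_0$. For $a\ge T$ it also gives
$$Pu_0-u(a,\cdot)=\alpha\,Pu_0\int_0^\infty e^{-\alpha r}\,\frac{\ell_*(a+r)}{\ell_*(a)}\,dr .$$
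The jump rate is at most $F_*$, so $|B_\alpha|\le F_*/(F_*+\operatorname{Re}\alpha)<1$ and $u_0=(1-B_\alpha P)^{-1}\hat\lambda_\alpha$. Therefore
$$\hat k(\alpha)=\mu_*(Ju)=\frac{\alpha F_*}{\pi(R)}\,\pi(Y_\alpha Pu_0).$$
This proves the claim and the holomorphic extension. By the Riemann–Lebesgue lemma, $\chi$ has finitely many zeros in $\operatorname{Re}\alpha\ge-\kappa/2$.

**The linearised flow.** For $\mu(1)=0$ define
$$\mu S_t=\mu M_t+\int_0^tf(r)\,\mu_*JM_{t-r}\,dr,\qquad\text{where}\quad f(t)=\mu M_t\lambda+(k*f)(t).$$
We use the Paley–Wiener theorem [GLS, Chapter 2, Theorem 4.1]. It states that if $k\in L^1(\mathbb R_+)$ and $\hat k\ne1$ on $\operatorname{Re}\alpha\ge0$, then there is $k_1\in L^1(\mathbb R_+)$ such that $f=\varphi+k*f$ is solved by $f=\varphi+k_1*\varphi$. Applying it to $e^{-bt}k(t)$ gives
$$\|\mu S_t\|_W\le C_b\,e^{bt}\|\mu\|_W \tag{11}$$
for every $b>-\kappa$ such that $\chi\neq0$ on $\operatorname{Re}\alpha\ge b$.

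Let $\tilde\mu_t=\mu_t-\mu_*$. By (2),
$$\tilde\mu_t=\tilde\mu_0M_t+\int_0^t\tilde\mu_r(\lambda)\,(\mu_*+\tilde\mu_r)JM_{t-r}\,dr .$$
Here $|\tilde\mu_r(\lambda)|\le\lambda_*\min(1,\|\tilde\mu_r\|_W)$. So Gronwall's lemma gives, on any fixed interval $[0,t_0]$,
$$\|\tilde\mu_t\|_W\le C\|\tilde\mu_0\|_W,\qquad\|\tilde\mu_t-\tilde\mu_0S_t\|_W\le C\|\tilde\mu_0\|_W^2. \tag{12}$$

**(a)** Here (11) holds for some $b<0$. Choose $t_0$ with $\|S_{t_0}\|\le\frac14$. By (12), $\|\tilde\mu_{t_0}\|_W\le\frac12\|\tilde\mu_0\|_W$ for small data. Iterate.

**(b)** Let $\alpha$ be a zero of maximal real part $b>0$, and put $\psi=\int_0^\infty e^{-\alpha t}\mu_*JM_t\,dt$. Then $\psi(1)=0$, $\psi(\lambda)=1$ and $\psi S_t=e^{\alpha t}\psi$.

Moreover $|\psi|\le C\mu_*$. Indeed $|\mu_*J|\le C\,\delta_0\otimes\pi+\mu_*$, and summing over the number of jumps gives
$$\int_0^\infty e^{-bt}(\delta_0\otimes\pi)M_t\,dt=e^{-ba}\ell_*\,da\sum_{n\ge0}\big[\pi(B_bP)^n\big](d\theta)\le C\mu_* .$$
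So $\mu_0=\mu_*+\varepsilon\operatorname{Re}\psi$ is a probability measure for small $\varepsilon$.

By (11), we can choose $t_0$ so that $\Omega=e^{\alpha t_0}$ is real, $\Omega>1$ and $\|S_{t_0}\|\le\Omega^{3/2}$. Let $e_n=\|\tilde\mu_{nt_0}-\varepsilon\Omega^n\operatorname{Re}\psi\|_W$. By (12),
$$e_{n+1}\le\Omega^{3/2}e_n+C(\varepsilon\Omega^n+e_n)^2 .$$
Put $C'=4C/(\Omega^2-\Omega^{3/2})$. By induction, $e_n\le C'(\varepsilon\Omega^n)^2$ as long as $C'\varepsilon\Omega^n\le1$. Hence $F(nt_0)-F_*\ge\varepsilon\Omega^n-\lambda_*C'(\varepsilon\Omega^n)^2$. This reaches a positive level that does not depend on $\varepsilon$.

**(c)** Duhamel's formula and Lemma 6 give $\mu^x-\mu_*=(x-F_*)\int_0^\infty\mu^xJM_t\,dt$. Also $\|\mu^x-\mu_*\|_W\to0$ as $x\to F_*$, by dominated convergence. So $\hat k(0)$ is the derivative of $\mu^x(\lambda)=x\pi(R)/H(x)$ at $F_*$, which gives the formula. Since $\chi(\alpha)\to1$ as $\alpha\to+\infty$, the inequality $\chi(0)<0$ forces a positive real zero. ∎

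## 5. Proof of Theorem 3 and Corollary 4

We first show that every surviving solution eventually has small $F$. We then show that, in the clock $\tau$, the pair $(p,V)$ obeys an almost linear equation whenever $F$ is small. This holds even when $F/F_*$ is far from $1$, which is why the conclusion is global.

Let $0<\epsilon\le1$. Enlarge $\lambda_*$ and $m$ so that they serve for all such $\epsilon$. Constants do not depend on $\epsilon$ or on the solution.

Fix an endemic equilibrium $\mu_*$, and extend the solution by $\mu_t=\mu_*$ for $t<0$. Then (1) becomes, for all $t\in\mathbb R$,
$$\mu_t(\varphi)=\int_0^\infty F(t-a)\,(s_{t-a}P)\big[(\varphi\ell_t)(a,\cdot)\big]\,da+r_t(\varphi). \tag{13}$$
Here $r_t=0$ for $t<0$, and $|r_t(\varphi)|\le\int|\varphi(a+t,\theta)|\,d|\mu_0-\mu_*|$ for $t\ge0$. Put
$$\xi_0=\|\mu_0-\mu_*\|_{1+\Lambda},\qquad \xi(t)=\mathbf 1_{t\ge0}\int(\Lambda+\iota)(a+t,\theta)\,d|\mu_0-\mu_*| .$$
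Then $\xi(t)\le\xi_0$ and $\xi(t)\to0$.

### 5.1 An a priori bound

**Lemma 7.** *For each $\eta>0$ there is $\epsilon_1>0$ such that, if $\epsilon\le\epsilon_1$, every surviving solution has $\limsup\lambda_*I\le\eta$. If also $\xi_0\le\epsilon_1$, then $\sup\lambda_*I\le\eta$. In particular $F_*\le\lambda_*I_*\le\eta$.*

*Proof.* Work in the clock $\tau$. Fix $A$, and for $n\ge1$ let $N=\limsup_{\tau\to\infty}\int_\tau^{\tau+n}U$. By (6),
$$\|p-\bar p\|\le o(1)+C\int_0^\tau e^{-\kappa_0r}\,U(\tau-r)\,dr .$$
We have $L=V+(p-\bar p)(h)$. Together with (9) and $I\le U$, this gives
$$\limsup_{\tau\to\infty}\int_\tau^{\tau+n}|L|\le C_AN+n\,m_A,$$
where $C_A$ does not depend on $n$. Fix $n\ge4C_A$.

For large $\tau$ there are then $\tau_1\in[\tau-n,\tau]$ and $\tau_2\in[\tau+n,\tau+2n]$ with $|L(\tau_i)|\le N/4+m_A+o(1)$. Integrating (7) over $[\tau_1,\tau_2]$ gives $N\le3n\epsilon+N/2+2m_A$. By (5),
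$$\limsup I^2\le2N\le12n\epsilon+8m_A .$$
Choose $A$ large, then $\epsilon_1$ small.

For the second statement, repeat the argument with $N=\sup_{\tau\in\mathbb R}\int_\tau^{\tau+n}U$ and the convolution taken over $(0,\infty)$. The functions $p$, $L$ and $I$ jump by at most $C\xi_0$ at time $0$. By this and (13), each $o(1)$ is replaced by $C\xi_0$. We obtain $N\le6n\epsilon+4m_A+C\xi_0$ and $\sup I\le\sqrt{2N}+\xi_0$. ∎

### 5.2 The almost linear equation

Let $\omega=D\pi/G$, a finite measure on $\Theta$. On pairs $(q,v)$, with $q$ a complex measure of mass zero and $v\in\mathbb C$, define the bounded operator
$$\mathcal A(q,v)=\big((q-v\omega)Q,\ (q-v\omega)(\rho^0)\big).$$
By (6), $z-Q$ is invertible on measures of mass zero when $\operatorname{Re}z>-\kappa_0$. For such $z$, the operator $z-\mathcal A$ is invertible exactly when the Schur complement
$$z+\omega(\rho^0)+\big(\omega Q(z-Q)^{-1}\big)(\rho^0)$$
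is nonzero. For $\operatorname{Re}z>0$ this expression equals $\Delta(z)/G$. So $\Delta$ extends to $\operatorname{Re}z>-\kappa_0$, and its zeros there are the spectrum of $\mathcal A$ in that half-plane.

In the next lemma, $\lceil\cdot\rceil$ denotes either $\limsup_{t\to\infty}\|\cdot\|$, or $\sup_{t<t_1}\|\cdot\|$ for some $t_1\in(0,\infty]$. Delaying a function does not increase these seminorms. Both satisfy the triangle inequality for dominated integrals, by Fatou's lemma. Put
$$y=(q,v)=(p-p_*,V-V_*),\qquad f=F-F_*,\qquad Z=\lceil f\rceil+\lceil s-s_*\rceil .$$

**Lemma 8.** *For each $\zeta>0$ there are $\eta,C_\zeta>0$ with the following property. If $\epsilon$, $F_*$ and $\lceil F\rceil$ are at most $\eta$, then $dy/d\tau=\mathcal Ay+\phi$ for $t>0$, with*
$$\lceil\phi\rceil\le\zeta\lceil y\rceil+C_\zeta\lceil\xi\rceil,\qquad Z\le C\lceil y\rceil+C_\zeta\lceil\xi\rceil .$$

*Proof.* *Step 1: $F$ varies slowly.* The function $g(a)=s_*(\lambda(a,\cdot))$ is a bounded probability density that does not depend on $\epsilon$. Its mean is $\bar a=G/\pi(R^0)$.

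Let $o_n(a)=\|g^{*n}-g^{*n}(\cdot-a)\|_1\le2$. Then $o_n(a)\to0$ for each $a$. Indeed, $g*g$ is continuous, so it dominates a positive multiple of a uniform density $\upsilon$. Thus $g^{*2n}$ is a binomial mixture of convolutions of $\upsilon^{*j}$ with probability measures. By unimodality, $\|\upsilon^{*j}-\upsilon^{*j}(\cdot-a)\|_1\le2a\max\upsilon^{*j}$, which tends to $0$.

Formula (13) with $\varphi=\lambda\le\lambda_*\iota$ gives $\lceil f-g*f\rceil\le C(\eta Z+\lceil\xi\rceil)$. By iteration, $\lceil f-g^{*n}*f\rceil$ is at most $n$ times this bound. Hence
$$\lceil f-f(\cdot-a)\rceil\le Cn(\eta Z+\lceil\xi\rceil)+o_n(a)Z. \tag{14}$$

*Step 2: $v$ and $w-w_*$ are almost multiples of $f$.* For $x\ge0$ and $x'>0$, convexity gives $|e^{-x}-e^{-x'}|\le|x-x'|(1-e^{-x'})/x'$. Taking $x'=F_*\Gamma$, we get
$$F_*|\ell_t-\ell_*|(a,\theta)\le\min(1,F_*a)\sup_{[t-a,t]}|f| .$$
Therefore the function
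$$F(t-a)\ell_t-F_*\ell_*-f(t-a)=f(t-a)(\ell_t-1)+F_*(\ell_t-\ell_*),$$
measured in the supremum norm over $\theta$, has seminorm at most $2\min(1,\eta a)Z$.

Apply (13) to $\Lambda$, and to $\iota$ times bounded functions of $\theta$. Replacing $s_{t-a}$ by $s_*$ costs at most $C\eta Z$. After subtracting the equilibrium values, the main terms are
$$\int_0^\infty f(t-a)\,s_*(\Lambda(a,\cdot))\,da\qquad\text{and}\qquad\int_0^\infty f(t-a)\,\iota(a,\cdot)s_*\,da .$$
Replace $f(t-a)$ by $f(t)$ using (14). We have $\int s_*(\Lambda(a,\cdot))\,da=\bar a$ and $Ds_*=\bar a\omega/(1+\epsilon)$. With $e=w-w_*-v\omega$, we obtain
$$\lceil v-\bar af\rceil+\lceil e\rceil\le CZ\Big(n\eta+\int_0^\infty m(a)\big(o_n(a)+\min(1,\eta a)\big)da\Big)+Cn\lceil\xi\rceil. \tag{15}$$
The coefficient of $Z$ is as small as we wish if we take $n$ large and then $\eta$ small.

*Step 3: conclusion.* We have $s-s_*=\gamma_*(q-v\omega-e)$. So $Z\le C(\lceil y\rceil+\lceil e\rceil+\lceil v-\bar af\rceil)$. Since $Z$ is finite, (15) gives the bound on $Z$. By (3), $dy/d\tau=\mathcal Ay+\phi$ with
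$$\phi=\big(-eQ,\ -e(\rho^0)+\epsilon\,(s-s_*)(PR^0)\big).$$
The bound on $\phi$ follows from (15) and the bound on $Z$. ∎

We also need to recover $\mu_t$ from $Z$. Since $\|\mu_t-\mu_*\|=2\|(\mu_*-\mu_t)_+\|$, formula (13) gives, for every $A$,
$$\|\mu_t-\mu_*\|\le2\mu_*(a>A)+2\xi_0\mathbf 1_{t\le A}+C_A\sup_{[t-A,t]}\big(|f|+\|s-s_*\|\big). \tag{16}$$
It also gives
$$\big\lceil\,\|\mu-\mu_*\|_\Lambda\big\rceil+\lceil I-I_*\rceil\le C(Z+\lceil\xi\rceil). \tag{17}$$

### 5.3 Proof of Theorem 3

The spectrum of $\mathcal A$ misses the imaginary axis. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the left and right half-planes. For a surviving solution, $y$ is bounded on $0\le\tau<\infty$, so
$$y(\tau)=e^{\tau\mathcal A}\Pi_-y(0)+\int_0^\tau e^{(\tau-r)\mathcal A}\Pi_-\phi\,dr-\int_\tau^\infty e^{(\tau-r)\mathcal A}\Pi_+\phi\,dr .$$
Consequently
$$\limsup\|y\|\le C\limsup\|\phi\|,\qquad\sup\|y\|\le C\|y(0)\|+C\sup\|\phi\|. \tag{18}$$
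We choose $\zeta$ small, with $C\zeta\le\frac12$. We then take $\eta$ from Lemma 8, and $\epsilon_0\le\eta$ from Lemma 7 applied with $\eta/4$.

**(a)** For a surviving solution, Lemma 8 applies with $\lceil\cdot\rceil=\limsup$, and $\lceil\xi\rceil=0$. By (18), $\lceil y\rceil\le\frac12\lceil y\rceil$. So $\lceil y\rceil=Z=0$, and $\mu_t\to\mu_*$ by (16) and (17). Any endemic equilibrium is a surviving solution, so it equals $\mu_*$.

**(b)** Here $\Pi_+=0$. So the second bound in (18) holds on any interval $[0,t_1)$, whether or not the solution survives.

Suppose $F\le\eta$ before time $t_1$. Then Lemma 8 and (17) give $Z+\lceil I-I_*\rceil\le C'\xi_0$ for the supremum over $t<t_1$, with $C'$ independent of $t_1$. If $\xi_0$ is small, it follows that $\lambda_*I\le\eta/2$ before $t_1$. By (4), $F\le\eta$ then holds before $t_1+\eta/(2\lambda_*^2)$. This induction starts because $\lambda_*I(0)\le\eta/2$.

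Hence $Z\le C'\xi_0$ for the supremum over all times. Lyapunov stability follows from (16) and (17). If $C'\xi_0<F_*$, the solution survives, so it converges by (a).

**(c)** Let $\Delta(z)=0$ with $\operatorname{Re}z>0$, and put $\psi=(z-Q)^{-1}\rho^0$. Then $\omega(\psi)=-1$. So the functional $\mathcal L(q,v)=v+q(\psi)$ satisfies $\mathcal L\mathcal A=z\mathcal L$.

The function $\psi$ is not $\pi$-a.e. constant. Otherwise it would equal $\bar p(\psi)=1/z$, and $\omega(\psi)$ would have positive real part. Choose a real function $j(\theta)$ with $|j|\le1$, $\pi(j)=0$ and $\pi(j\psi)\ne0$. Set
$$\mu_0=\mu_*+c\,\mathbf 1_{[A,A+1]}(a)\,j(\theta)\,da\,\pi(d\theta).$$
For all small $c>0$ this is a probability measure. It has $q(0)=c\,j\pi$ and $|v(0)|\le\sup\xi\le c\int_A^\infty m$.

Suppose this solution survives. For small $c$, Lemma 7 gives $\sup F\le\eta$. Then Lemma 8 and (18) give
$$\sup\|\phi\|\le c\Big(C\zeta+C'_\zeta\int_A^\infty m\Big).$$
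The bounded function $\mathcal Ly$ solves $d(\mathcal Ly)/d\tau=z\mathcal Ly+\mathcal L\phi$. Hence $|\mathcal Ly(0)|\le C\sup\|\phi\|$, and so
$$|\pi(j\psi)|\le C\zeta+C''_\zeta\int_A^\infty m .$$
The left side and $C$ do not depend on $\zeta$, $A$ or $\epsilon$. The inequality is therefore false if $\zeta$ was chosen small enough and $A$ is large. So the solution dies out for all small $c$. ∎

### 5.4 Proof of Corollary 4

Without memory, $\rho^0=\pi(R^0)\gamma_*$. Solving $(z-Q)\psi=\rho^0$ gives
$$\Delta(z)\;\pi\Big(\frac1{z+\gamma_*}\Big)=\pi\Big(\frac{Gz+\pi(R^0)D\gamma_*}{z+\gamma_*}\Big).$$
The right side has positive real part when $\operatorname{Re}z\ge0$, so $\Delta$ has no zero there. If $\gamma_*$ is constant, then $\rho\equiv\mathcal R>1$, and seeded solutions survive by Theorem 1(c).

For the example, let $\Theta=\mathbb Z/3\mathbb Z$ and $P(\theta,\cdot)=b\,\delta_{\theta+1}+(1-b)\pi$, with $\pi$ uniform and $0\le b<1$. Take
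$$\lambda^0(a,0)=3\cdot\mathbf 1_{a<1},\quad\gamma(a,0)=\mathbf 1_{a\ge15},\qquad\lambda^0(a,\theta)=0,\quad\gamma(a,\theta)=\mathbf 1_{a>0}\quad(\theta\ne0).$$
Then $\gamma_*=1$, $\pi(R^0)=1$, $G=\frac12$ and $D=15\cdot\mathbf 1_{\theta=0}$. The matrix $P$ is circulant, with eigenvalues $1$ and $b(-1\pm i\sqrt3)/2$. Therefore
$$\frac{\Delta(z)}z=\frac12+15\big[(z+1-P)^{-1}P\big]_{00}=\frac12+5\Big(\frac1z-\frac{b(z+1)+2b^2}{(z+1)^2+b(z+1)+b^2}\Big).$$
For $b=0.9$ this gives exactly
$$\Delta(z)=\frac{z^3+3.9z^2+6.51z+27.1}{2\,(z^2+2.9z+2.71)} .$$
We have $3.9\times6.51=25.389<27.1$. By the Routh–Hurwitz criterion, there are two zeros with positive real part and none on the imaginary axis. ∎

The equilibrium in this example does not depend on $b$, and for small $\epsilon$ it is stable when $b=0$. So the instability is caused by memory alone.

## 6. Proof of Theorem 5

Both (M) and (E) hold, with $T_1=T$. Since $H(x)=\pi(1/\gamma_*)+x\pi(T)$, the equilibrium is unique, and $\chi(0)>0$ by Theorem 2(c).

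### Part (a)

Let $\operatorname{Re}\alpha\ge0$ and $\alpha\ne0$. Put $E=e^{-\alpha T}$ and $N=F_*\gamma_*/(F_*\gamma_*+\alpha)$, so that $\sup|N|<1$. Then
$$B_\alpha=EN,\qquad\alpha F_*Y_\alpha=1-N,\qquad\hat\lambda_\alpha=\beta(1-E)/\alpha .$$
Let $X_0=(1-ENP)^{-1}(1-E)$ and $X=PX_0$. Then $1-X_0=E(1-NX)$ and $\pi(X)=\pi(X_0)$. The formula for $\chi$, extended to the imaginary axis by continuity, becomes
$$\chi(\alpha)=1-\frac{\Phi}{\alpha\pi(T)},\qquad\Phi=\pi\big((1-N)X\big)=\pi\big((1-E)(1-NX)\big).$$
By Jensen's inequality, $\pi(|1-X|^2)\le\pi(|1-X_0|^2)=\pi(|E|^2|1-NX|^2)$. Expanding the squares gives
$$\pi\big((1-|E|^2)|1-NX|^2\big)\le2\operatorname{Re}\Phi-\pi\big((1-|N|^2)|X|^2\big). \tag{19}$$

Suppose $\chi(\alpha)=0$, so that $\Phi=\alpha\pi(T)$. Then $\pi(T)=\pi\big((1-NX)\int_0^Te^{-\alpha a}da\big)$. The Cauchy–Schwarz inequality for the measure $\mathbf 1_{a<T}\,da\,\pi(d\theta)$ gives
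$$\pi(T)\le\pi\Big(|1-NX|^2\int_0^Te^{-2a\operatorname{Re}\alpha}\,da\Big).$$
Multiplying by $2\operatorname{Re}\alpha$ shows that the left side of (19) is at least $2\operatorname{Re}\Phi$. Hence $X=0$ $\pi$-a.e., so $\Phi=0$, a contradiction. Theorem 2(a) now applies.

### Part (b)

We use a relative entropy corrected by a function of the mean field. Lyapunov functions of this kind are known for finite-state mean-field networks [T].

Take a surviving solution. Here $F=\beta I$, so (4) gives $I(t)\le I(r)e^{\beta(t-r)}$ for $r\le t$. Hence $I$ is positive, and bounded below on bounded intervals. In this section, put $v=I/I_*=F/F_*$ and $b_*=F_*/\pi(R)$.

**Fluxes.** Write the incidence as $F(t)s_tP=b_*f_t\pi$, and set $f_t=0$ for $t<0$. The hypothesis on $P$ gives $0\le f\le Cv$. Let $o_t(\theta)=f_{t-T(\theta)}(\theta)$ be the corresponding recovery flux.

Consider the individuals who have been reinfected since time $0$. The infected ones have mass $I^1=b_*\pi\big(\int_{t-T}^tf_r\,dr\big)$. The susceptible ones have trait measure $\frac{b_*}{F_*\gamma_*}g_t\pi$, where
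$$g'=F_*\gamma_*(o-vg),\qquad g_0=0 .$$
The difference $I^0=I-I^1$ is nonincreasing. Moreover
$$f=P^*(vg)+j,\qquad (I^1)'=b_*\,\pi(vg-o+j). \tag{20}$$
Here $P^*$ is the adjoint of $P$ in $L^2(\pi)$, a Markov operator preserving $\pi$. The term $j\ge0$ accounts for first reinfections, so $b_*\int_0^\infty\pi(j)\,dt\le1$.

**Entropy.** Let $\Psi(x)=x\log x-x+1\ge0$. For $0<\varepsilon\le1$ put
$$\mathcal E(t)=\pi\Big(\int_{t-T}^t\Psi(f_r)\,dr+\frac{\Psi(g_t+\varepsilon)}{F_*\gamma_*}\Big).$$
Then $\mathcal E\ge0$ and $\mathcal E(0)\le C$. Since $f$ is bounded and $g\le Ct$, we may differentiate:
$$\mathcal E'=\pi\big(\Psi(f)-\Psi(o)+(o-vg)\log(g+\varepsilon)\big).$$
By convexity, the bound $f\le Cv$, and Jensen's inequality,
$$\pi(\Psi(f))\le\pi(\Psi(vg))+\pi(j)\,(\log v+C).$$
Let $g_\varepsilon=v(g+\varepsilon)$ and $\mathsf B(x,x')=x\log(x/x')-x+x'$. Using (20), we get
$$\mathcal E'\le\pi\big(\mathsf B(vg,g_\varepsilon)-\mathsf B(o,g_\varepsilon)\big)+C\pi(j)+b_*^{-1}(I^1)'\log v. \tag{21}$$
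Here $\mathsf B(vg,g_\varepsilon)\le v\varepsilon$ and $\mathsf B(o,g_\varepsilon)\ge(\sqrt o-\sqrt{g_\varepsilon})^2$.

The function $\Psi$ decreases on $[0,1]$, and $I^0$ is nonincreasing. The chain rule for functions of bounded variation therefore gives
$$\int_0^t(I^1)'\log I\,dr\le\Psi(I(t))-\Psi(I(0))\le1 .$$
So the integral of the last term of (21) is bounded above, uniformly in $t$. Integrate (21), let $\varepsilon\to0$, and then let $t\to\infty$. This yields
$$\int_0^\infty\pi\big((\sqrt o-\sqrt{vg})^2\big)\,dt<\infty .$$
Both $\pi(o)$ and $\pi(vg)\le\pi(f)$ are bounded. So $\pi(vg-o)\in L^2(\mathbb R_+)$ by Cauchy–Schwarz. By (20) and the convergence of $I^0$,
$$F(t+r)-F(t)\to0\quad\text{as }t\to\infty,\text{ locally uniformly in }r. \tag{22}$$

**Identification of the limit.** Suppose $t_n\to\infty$ and $F(t_n)\to x>0$. By (2) and (22), $\|\mu_{t_n}-\mu_{t_n-A}M_A^x\|\to0$ for every $A$.

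By (1), $\mu_t$ is the sum of a measure of mass $I^0(t)\to0$ and a measure that is bounded in $\|\cdot\|_W$ uniformly in $t$. Lemma 6 then gives $\limsup_n\|\mu_{t_n}-\mu^x\|\le Ce^{-\kappa A}$ for every $A$. Hence $\mu_{t_n}\to\mu^x$. It follows that $x=\mu^x(\lambda)$, that is, $x=F_*$.

By (22), the limit points of $F$ form an interval. This interval lies in $\{0,F_*\}$, and it is not $\{0\}$ by Theorem 1(b). So $F\to F_*$, and the previous paragraph gives $\mu_t\to\mu_*$. The last assertion of the theorem follows from Theorem 1(c). ∎

## References

[C] Q. Cormier, *A mean-field model of Integrate-and-Fire neurons: non-linear stability of the stationary solutions*, arXiv:2002.08649.

[CY] K. L. Cooke, J. A. Yorke, *Some equations modelling growth processes and gonorrhea epidemics*, Math. Biosci. 16 (1973).

[FCG] F. Foutel-Rodier, A. Charpentier, H. Guérin, *Optimal vaccination policy to prevent endemicity: a stochastic model*, arXiv:2306.13633.

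[FPPZ] R. Forien, G. Pang, É. Pardoux, A. B. Zotsa-Ngoufack, *Stochastic epidemic models with varying infectivity and waning immunity*, arXiv:2210.04667.

[GH] J. M. Greenberg, F. Hoppensteadt, *Asymptotic behavior of solutions to a population equation*, SIAM J. Appl. Math. 28 (1975).

[GLS] G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[GZ] H. Guérin, A. B. Zotsa-Ngoufack, *A stochastic epidemic model with memory of the last infection and waning immunity*, arXiv:2505.00601, version of May 2026.

[HM] M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkhäuser, 2011.

[HSD] H. W. Hethcote, H. W. Stech, P. van den Driessche, *Nonlinear oscillations in epidemic models*, SIAM J. Appl. Math. 40 (1981).

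[SCC] F. Scarabel, H. Coldwell, T. Cassidy, *Genuine and spurious bistability in a simple epidemic model with waning immunity*, arXiv:2511.09196.

[T] D. Tibi, *Metastability in communication networks*, arXiv:1002.0796.

[Z] A. B. Zotsa Ngoufack, *Stochastic epidemic models with pulse vaccination, varying infectivity and waning immunity*, arXiv:2609.04601.
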